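\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lq}{\mathcal{L}_q}
\newcommand{\hyp}[5]{{}_{#1}\phi_{#2}\!\left[\begin{matrix}#3\\ #4\end{matrix};\,q,#5\right]}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the separation of variables\\[2mm]
for $A_2$ Macdonald polynomials}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kuznetsov and Sklyanin proved that an integral operator $M$ with the
Askey--Wilson kernel sends every $A_2$ Macdonald polynomial to a product
$c\,S(y_1)S(y_2)$, and they computed $S$ and $c$. We give a short proof of
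their theorem, all explicit formulas included. On the line $y_2=q^{3g+k}$ the
operator $M$ is identified with a restriction of the $k$-th Noumi--Sano
difference operator, which is diagonalized by one residue calculation. The
factorization then follows by polynomial interpolation. The ${}_3\phi_2$ series
for $S$ and the constant $c$ are obtained by substituting special values into a
single polynomial identity. Apart from the definition of the Macdonald
polynomials, the proof relies only on the Askey--Wilson integral and the
$q$-binomial theorem.
\end{abstract}

\section{Introduction}

To separate variables in a quantum integrable system is to exhibit a linear
operator which turns each joint eigenfunction of the Hamiltonians into a product
of functions of one variable \cite{Skl}. For the trigonometric Ruijsenaars model
\cite{Ruijs} the eigenfunctions are the Macdonald polynomials $P_\la$
\cite{Macd}. In the case of three particles Kuznetsov and Sklyanin
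\cite[Theorem~3]{KS} found an explicit integral operator $M$ such that
\begin{equation}\label{eq:intro}
 M:\ P_\la(t_1,t_2,t_3)\ \mapsto\ c_\la\,x^{|\la|}\,S_\la(y_1)\,S_\la(y_2),
\end{equation}
and gave closed formulas for $S_\la$ and $c_\la$. A different operator, based on
a $q$-integral, was proposed by Mangazeev \cite{Man}.

The proof in \cite{KS} goes through the separated equation. Four first-order
difference equations for the kernel of $M$ are combined, by means of two
rational identities, into a third-order equation involving all three
Hamiltonians. One then shows that this equation has only one Laurent polynomial
solution, that the ${}_3\phi_2$ expression for $S_\la$ solves it, and that this
expression is a Laurent polynomial. A further hypergeometric summation gives
$c_\la$. The same scheme is used for $A_1$ in \cite{KS-A1}. We know of no other
complete proof of \eqref{eq:intro}.

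The proof given here needs no separated equation and uses only the first
Hamiltonian. It rests on the identity
\begin{equation}\label{eq:key-intro}
 (M\Psi)(1,y,\tau^3q^k)=\frac{(q;q)_k}{(\tau^3;q)_k}\,(Q_k\Psi)(y/\tau,\tau,1),
 \qquad k=0,1,2,\ldots,
\end{equation}
where $\tau=q^g$ is Macdonald's second parameter and $Q_k$ is a difference
operator commuting with that Hamiltonian. For $\Psi=P_\la$ the right-hand side
is a function of $k$ times a function of $y$. Since $MP_\la$ is a Laurent
polynomial, this is already the factorization. The eigenvalues of the $Q_k$ are
values of $S_\la$, and their generating function yields the explicit formulas.

Several ingredients are known. The operators $Q_k$ and their eigenvalues are due
to Noumi and Sano \cite{NS}; their relation to Baxter's $Q$-operators is
discussed in \cite{BDKK,RR}. The idea of obtaining a separating operator by
restricting a $Q$-operator was carried out for Jack polynomials by Kuznetsov,
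Mangazeev and Sklyanin \cite{KMS}. Cuenca \cite{Cu1,Cu2} combined Macdonald's
evaluation symmetry with the one-row generating function and the Pieri rule to
obtain integral and product formulas for partially specialized Macdonald and
Jack polynomials. The eigenvalue equation for $Q_k$ at the point
$(y/\tau,\tau,1)$ is a product formula of his type. The action of $M$ on a basis,
and its use in fixing the normalization, come from \cite{KS}. Our contribution is
the identity \eqref{eq:key-intro} and the short derivation of the whole theorem
from it. Whatever is needed from the works just mentioned is proved below.

Here is the plan of the paper. Section~2 recalls the Macdonald polynomials. In
Section~3 we define $M$, state the theorem and compute $M$ on a basis. In
Section~4 we diagonalize $Q_k$, prove \eqref{eq:key-intro} and deduce the
factorization. The formulas for $S_\la$ and $c_\la$ are derived in Section~5, and
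Section~6 contains some comments. Notation and formulas from $q$-analysis are
gathered in the Appendix.

\section{Macdonald polynomials}

We follow the conventions of \cite{KS}. Fix $0<q<1$ and $g>0$, and put
\[
 \ell=q^{-g},\qquad \tau=\ell^{-1}=q^g .
\]
The base $q$ is omitted from $q$-shifted factorials: $(a)_n=(a;q)_n$.

A dominant weight is a triple of integers $\la=(\la_1\le\la_2\le\la_3)$. We write
$|\la|=\la_1+\la_2+\la_3$ and $\la_{jk}=\la_j-\la_k$. The relation
$\mu\preceq\la$ means that $|\mu|=|\la|$, $\mu_1\ge\la_1$ and $\mu_3\le\la_3$.
Let $m_\la$ be the sum of the distinct permutations of the monomial
$t^\la=t_1^{\la_1}t_2^{\la_2}t_3^{\la_3}$, and let $T_i$ be the shift
$t_i\mapsto qt_i$.

The Macdonald polynomial $P_\la$ is the joint eigenfunction of the Ruijsenaars
Hamiltonians $H_1,H_2,H_3$ which has the form
\begin{equation}\label{eq:triang}
 P_\la=m_\la+\sum_{\mu\prec\la}\kappa_{\la\mu}\,m_\mu ,
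\end{equation}
see \cite[Ch.~VI]{Macd}. Only $H_1=\ell D$ will be used, where
\begin{equation}\label{eq:D}
 D=\sum_{i=1}^3A_iT_i,\qquad A_i=\prod_{j\ne i}\frac{\tau t_i-t_j}{t_i-t_j}.
\end{equation}
The eigenvalue equation reads
\begin{equation}\label{eq:eig}
 DP_\la=d_\la P_\la,\qquad d_\la=q^{\la_1}+\tau q^{\la_2}+\tau^2q^{\la_3}.
\end{equation}

For dominant $\mu\prec\la$ the vector $(\la_1,\la_2+g,\la_3+2g)$ strictly
majorizes $(\mu_1,\mu_2+g,\mu_3+2g)$. Hence $d_\mu<d_\la$, by strict convexity of
$s\mapsto q^s$, and
\[
 P_\la=\prod_{\mu\prec\la}\frac{D-d_\mu}{d_\la-d_\mu}\;m_\la .
\]
It follows that $P_\la$ depends continuously on $g>0$, and that
$P_{\la+(1,1,1)}=t_1t_2t_3P_\la$.

\section{Operator $M$}

Let $y_\pm=(y_1y_2^{\pm1})^{1/2}$, with the roots chosen so that $y_+y_-=y_1$,
and let $t_+=\ell^{3/2}y_+$. The operator of Kuznetsov and Sklyanin is
\begin{equation}\label{eq:M}
 (M\Psi)(x,y_1,y_2)=\frac1{2\pi i}\int_\Gamma\frac{dt_-}{t_-}\,
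 \mathcal M(y_+,y_-\,|\,t_-)\,\Psi(xt_+t_-,\,xt_+t_-^{-1},\,x),
\end{equation}
\begin{equation}\label{eq:kernel}
 \mathcal M(y_+,y_-\,|\,t_-)=
 \frac{(1-q)\,(q)_\infty^2\,(t_-^2,t_-^{-2})_\infty\,\Lq(\ell^{-3/2};y_-,t_+)}
 {2B_q(g,2g)\,\Lq(\ell^{-1/2};y_-,t_-)\,\Lq(\ell^{-1};t_-,t_+)} .
\end{equation}
Here $B_q$ and $\Lq$ are defined in \eqref{eq:notation}, and $\Gamma$ is the
cycle of the Askey--Wilson integral \eqref{eq:AW} with the parameters
\begin{equation}\label{eq:abcd}
 a=\tau^{1/2}y_-,\qquad b=\tau^{1/2}y_-^{-1},\qquad c=\tau t_+,\qquad
 d=\tau t_+^{-1}.
\end{equation}
The integral is taken for generic $y_1,y_2$. For the functions $\Psi$ considered
below it is a Laurent polynomial (Proposition~\ref{pr:basis}), which defines it
at the remaining points.

\begin{theo}[Kuznetsov--Sklyanin]\label{th:main}
For every $g>0$ and every dominant weight $\la$,
\begin{equation}\label{eq:main}
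 (MP_\la)(x,y_1,y_2)=c_\la\,x^{|\la|}\,S_\la(y_1)\,S_\la(y_2),
\end{equation}
where
\begin{equation}\label{eq:S}
 S_\la(y)=y^{\la_1}\,(y)_{1-3g}\;
 \hyp32{\ell^3q^{1-\la_{31}},\ \ell^2q^{1-\la_{21}},\ \ell q}
       {\ell^2q^{1-\la_{31}},\ \ell q^{1-\la_{21}}}{y}
\end{equation}
is a Laurent polynomial $\sum_{k=\la_1}^{\la_3}\chi_{\la,k}\,y^k$ with the
coefficients
\begin{equation}\label{eq:chi}
 \chi_{\la,k}=(q\ell^3)^{k-\la_1}\frac{(q^{-1}\ell^{-3})_{k-\la_1}}{(q)_{k-\la_1}}\;
 \hyp43{q^{\la_1-k},\ \ell^3q^{1-\la_{31}},\ \ell^2q^{1-\la_{21}},\ \ell q}
       {\ell^3q^{\la_1-k+2},\ \ell^2q^{1-\la_{31}},\ \ell q^{1-\la_{21}}}{q},
\end{equation}
and
\begin{equation}\label{eq:c}
 c_\la=\ell^{4\la_1-\la_2}\,
 \frac{(\ell^{-2})_{\la_{31}}(\ell^{-2})_{\la_{32}}(\ell^{-1})_{\la_{21}}}
      {(\ell^{-3})_{\la_{31}}(\ell^{-1})_{\la_{32}}(\ell^{-2})_{\la_{21}}}.
\end{equation}
\end{theo}

\noindent{\bf Remark.} If $2g$ or $3g$ is an integer, some terms of \eqref{eq:S}
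and \eqref{eq:chi} take the form $0/0$. They are understood by continuity in $g$,
and the limits exist. Indeed, with $r=\la_{21}$ and $N=\la_{31}$, the coefficient
of $y^m$ in the ${}_3\phi_2$ series is
\begin{equation}\label{eq:fm}
 f_m=\frac{(\ell^3q^{1-N},\ell^2q^{1-r},\ell q)_m}{(q,\ell^2q^{1-N},\ell q^{1-r})_m}
 =\frac{(\ell^3q^{1-N})_m}{(q)_m}\,
 \frac{(\ell q^{1-r+m})_r\,(\ell^2q^{1-N+m})_{N-r}}
      {(\ell q^{1-r})_r\,(\ell^2q^{1-N})_{N-r}},
\end{equation}
and the last denominator does not vanish for $\ell>1$. The $m$-th term of
\eqref{eq:chi}, prefactor included, is $f_m$ times a polynomial in $\ell$; see
\eqref{eq:conv}.

\medskip
The proof starts with the action of $M$ on polynomials. At $x=1$ the operator
sees only $\Psi(t_1,t_2,1)$, so we also let it act on functions of $t_1,t_2$.
Consider
\[
 p_{mn}=(t_1t_2)^m\,(\tau t_1,\tau t_2)_n,\qquad m\in\Z,\quad n\in\Z_{\ge0}.
\]
The factor $(\tau t_1,\tau t_2)_n$ is a polynomial in $t_1+t_2$ and $t_1t_2$. It
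has degree $n$ in $t_1+t_2$, with the leading coefficient $(-\tau)^nq^{n(n-1)/2}$.
Therefore the $p_{mn}$ form a basis of the symmetric Laurent polynomials in
$t_1,t_2$, and those with $m\ge0$ form a basis of the symmetric polynomials.

\begin{prop}\label{pr:basis}
At $x=1$,
\begin{equation}\label{eq:basis}
 Mp_{mn}=(\ell^3y_1y_2)^m\,\frac{(\tau^2)_n}{(\tau^3)_n}\,(y_1,y_2)_n .
\end{equation}
\end{prop}

\begin{pf}
The parameters \eqref{eq:abcd} satisfy $ab=\tau$, $cd=\tau^2$, $ac=y_1$, $bc=y_2$
and $\Lq(\ell^{-3/2};y_-,t_+)=(ac,ad,bc,bd)_\infty$. So the kernel
\eqref{eq:kernel} is the Askey--Wilson weight in \eqref{eq:AW} divided by its
integral $I(a,b,c,d)$. Under the integral sign $t_1t_2=\ell^3y_1y_2$ is constant,
while the factor $(\tau t_1,\tau t_2)_n=(ct_-,ct_-^{-1})_n$ replaces $c$ by $cq^n$
in the weight. This only removes poles, so the cycle may be kept. It remains to
note that
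\[
 \frac{I(a,b,cq^n,d)}{I(a,b,c,d)}=\frac{(ac,bc,cd)_n}{(abcd)_n}
 =\frac{(y_1,y_2,\tau^2)_n}{(\tau^3)_n}.
\]
\end{pf}

We can now make three reductions. First, $P_\la$ is homogeneous of degree
$|\la|$, so we may set $x=1$. Second, adding $(1,1,1)$ to $\la$ multiplies both
sides of \eqref{eq:main} by $\ell^3x^3y_1y_2$, so we may assume that
\[
 \la=(0,r,N),\qquad 0\le r\le N .
\]
Third, $P_\la$, the basis $p_{mn}$ and the formulas
\eqref{eq:S}--\eqref{eq:basis} are continuous in $g$, coefficient by coefficient.
So we may assume that {\em $\tau$ is transcendental over $\mathbb Q(q)$}, which
excludes only countably many $g$. These assumptions are in force in Sections 4
and 5.

By Proposition~\ref{pr:basis},
\[
 F(y_1,y_2):=(MP_\la)(1,y_1,y_2)
\]
is a symmetric polynomial. One of its coefficients is easy to find. Let
$P_\la(t_1,t_2,1)=\sum_{m,n\ge0}\beta_{mn}p_{mn}$. Then
\[
 P_\la(t,0,1)=\sum_n\beta_{0n}\,(\tau t)_n,\qquad
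 F(y,0)=\sum_n\beta_{0n}\,\frac{(\tau^2)_n}{(\tau^3)_n}\,(y)_n .
\]
The first polynomial is monic of degree $N$ by \eqref{eq:triang}. Hence
\begin{equation}\label{eq:top}
 F(y,0)=\ell^N\frac{(\tau^2)_N}{(\tau^3)_N}\,y^N+\text{terms of lower degree}.
\end{equation}
In particular, $F\ne0$.

\section{Operators $Q_k$}

For $\nu\in\Z_{\ge0}^3$ put $T^\nu=T_1^{\nu_1}T_2^{\nu_2}T_3^{\nu_3}$. The
Noumi--Sano operators \cite{NS} are
\begin{equation}\label{eq:Q}
 Q_k=\sum_{|\nu|=k}C_\nu T^\nu,\qquad
 C_\nu=\prod_{i<j}\frac{q^{\nu_i}t_i-q^{\nu_j}t_j}{t_i-t_j}\;
 \prod_{i,j=1}^3\frac{(\tau t_i/t_j)_{\nu_i}}{(qt_i/t_j)_{\nu_i}},
 \qquad k\ge0 .
\end{equation}
The next two propositions are contained in \cite{NS}, where they are deduced from
a recurrence involving all the Hamiltonians. For the first Hamiltonian alone a
direct argument is shorter.

\begin{prop}\label{pr:comm}
$DQ_k=Q_kD$.
\end{prop}

\begin{pf}
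Fix $\nu$ with $|\nu|=k+1$ and compare the coefficients of $T^\nu$. Put
$z_j=q^{\nu_j}t_j$, $\theta=\tau/q$, $\Delta(t)=\prod_{i<j}(t_i-t_j)$ and
$\varphi(u)=(\tau u)_\infty/(qu)_\infty$. Then
\begin{equation}\label{eq:Cphi}
 C_\nu=\frac{\Delta(z)}{\Delta(t)}\prod_{i,j}\frac{\varphi(t_i/t_j)}{\varphi(z_i/t_j)},
 \qquad\qquad \frac{\varphi(u/q)}{\varphi(u)}=\frac{1-\theta u}{1-u}.
\end{equation}
Let $e_i$ be the $i$-th unit vector and suppose that $\nu_i>0$. The function
$T_iC_{\nu-e_i}$ is obtained from \eqref{eq:Cphi} by the change
$t_i\mapsto qt_i$ with $z$ fixed. The function $C_{\nu-e_i}$ is obtained by the
change $z_i\mapsto z_i/q$ with $t$ fixed. Thus
\[
 \frac{T_iC_{\nu-e_i}}{C_\nu}=\prod_{j\ne i}\frac{t_i-\theta t_j}{\tau t_i-t_j}
 \prod_j\frac{t_i-z_j}{t_i-\theta z_j},\qquad
 \frac{C_{\nu-e_i}}{C_\nu}=\prod_{j\ne i}\frac{z_i/q-z_j}{z_i-z_j}
 \prod_j\frac{t_j-z_i}{t_j-\theta z_i}.
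\]
Multiply the first ratio by $A_i$ and the second by
$T^{\nu-e_i}A_i=\prod_{j\ne i}(\theta z_i-z_j)/(z_i/q-z_j)$. We find that the
coefficients of $T^\nu$ in $DQ_k$ and in $Q_kD$ are $C_\nu\sum_ia_i$ and
$C_\nu\sum_ib_i$ respectively, where
\[
 a_i=\prod_{j\ne i}\frac{t_i-\theta t_j}{t_i-t_j}\prod_j\frac{t_i-z_j}{t_i-\theta z_j},
 \qquad
 b_i=\prod_{j\ne i}\frac{\theta z_i-z_j}{z_i-z_j}\prod_j\frac{t_j-z_i}{t_j-\theta z_i}.
\]
Both sums may be taken over $i=1,2,3$, since $a_i=b_i=0$ when $\nu_i=0$. Now the
differential
\[
 \frac{dw}{w}\prod_{j=1}^3\frac{(w-\theta t_j)(w-z_j)}{(w-t_j)(w-\theta z_j)}
\]
has the residues $1$ at $w=0$, $\,-1$ at $w=\infty$, $\,(1-\theta)a_i$ at
$w=t_i$, and $-(1-\theta)b_i$ at $w=\theta z_i$. They add up to zero, and
$\theta\ne1$, so $\sum a_i=\sum b_i$.
\end{pf}

\begin{prop}\label{pr:eig}
$Q_kP_\la=\gamma_kP_\la$, where
\begin{equation}\label{eq:gamma}
 \sum_{k\ge0}\gamma_ku^k=\prod_{i=1}^3\frac{(\tau\xi_iu)_\infty}{(\xi_iu)_\infty},
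 \qquad \xi_i=\tau^{i-1}q^{\la_i}.
\end{equation}
\end{prop}

\begin{pf}
We use the familiar uniqueness of Harish-Chandra series (cf.\ \cite{LS}). By
\eqref{eq:triang}, $P_\la$ belongs to the space of formal series
$V=t^\la\,\C[[t_1/t_2,\,t_2/t_3]]$. As functions of $t_1/t_2$ and $t_2/t_3$, the
coefficients $A_i$ and $C_\nu$ are regular at the origin, with the values
\[
 \tau^{i-1}\qquad\text{and}\qquad
 \prod_j q^{(j-1)\nu_j}\prod_i\Bigl(\frac\tau q\Bigr)^{(i-1)\nu_i}
 \frac{(\tau)_{\nu_i}}{(q)_{\nu_i}}
 =\prod_i\tau^{(i-1)\nu_i}\frac{(\tau)_{\nu_i}}{(q)_{\nu_i}} .
\]
So $D$ and $Q_k$ act on $V$. Up to terms of higher degree in $t_1/t_2$ and
$t_2/t_3$,
\[
 Dt^\mu=d_\mu t^\mu+\cdots,\qquad Q_kt^\la=\gamma_kt^\la+\cdots,\qquad
 \gamma_k:=\sum_{|\nu|=k}\prod_i\frac{(\tau)_{\nu_i}}{(q)_{\nu_i}}\,\xi_i^{\nu_i},
\]
where $d_\mu$ is given by \eqref{eq:eig} for every $\mu\in\Z^3$. These $\gamma_k$
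satisfy \eqref{eq:gamma} by the $q$-binomial theorem \eqref{eq:qbin}.

The series $f=Q_kP_\la-\gamma_kP_\la\in V$ does not contain $t^\la$, and
$Df=d_\la f$ by Proposition~\ref{pr:comm}. If $f\ne0$, let $t^\mu$ be a monomial
of lowest degree in $f$. Then $d_\mu=d_\la$. As $\tau$ is transcendental over
$\mathbb Q(q)$, this forces $\mu=\la$, a contradiction.
\end{pf}

We come to the link between $Q_k$ and $M$.

\begin{prop}\label{pr:key}
Let $\Psi(t_1,t_2,t_3)$ be a Laurent polynomial symmetric in $t_1,t_2$. Then for
all $k\ge0$
\begin{equation}\label{eq:key}
 (Q_k\Psi)(\ell y,\tau,1)=\frac{(\tau^3)_k}{(q)_k}\,(M\Psi)(1,y,\tau^3q^k).
\end{equation}
\end{prop}

\begin{pf}
Write $y=\tau^2s$ with generic $s$, so that the point in question is
$(\tau s,\tau,1)$. No denominator in \eqref{eq:Q} vanishes there. The factor
$(\tau t_3/t_2)_{\nu_3}=(1)_{\nu_3}$ removes all terms with $\nu_3>0$. For
$\nu=(i,j,0)$ we have
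\[
 C_\nu=\frac{q^is-q^j}{s-1}\cdot\frac{1-q^i\tau s}{1-\tau s}\cdot\frac{1-q^j\tau}{1-\tau}
 \cdot\frac{(\tau,\tau s,\tau^2s)_i}{(q,qs,q\tau s)_i}
 \cdot\frac{(\tau/s,\tau,\tau^2)_j}{(q/s,q,q\tau)_j}.
\]
The second and third fractions cancel against $(\tau s)_i/(q\tau s)_i$ and
$(\tau)_j/(q\tau)_j$. What is left is the weight $w_{ij}(\tau,\tau^2;s)$ defined
in \eqref{eq:w}. Thus
\[
 (Q_k\Psi)(\ell y,\tau,1)=\sum_{i+j=k}w_{ij}(\tau,\tau^2;s)\,
 \Psi(q^i\ell y,\,q^j\tau,\,1).
\]
It is enough to consider $\Psi(t_1,t_2,1)=p_{mn}$. Then
$\Psi(q^i\ell y,q^j\tau,1)=(q^ky)^m(q^iy,q^j\tau^2)_n$. The rule
$(a)_i(aq^i)_n=(a)_n(aq^n)_i$ gives
\[
 w_{ij}(\tau,\tau^2;s)\,(q^iy,q^j\tau^2)_n=(y,\tau^2)_n\,w_{ij}(\tau,\tau^2q^n;s).
\]
By Lemma~\ref{le:sum} of the Appendix the sum is therefore equal to
\[
 (q^ky)^m\,(y,\tau^2)_n\,\frac{(\tau^3q^n)_k}{(q)_k}
 =\frac{(\tau^3)_k}{(q)_k}\cdot(q^ky)^m\,\frac{(\tau^2)_n}{(\tau^3)_n}\,(y,\tau^3q^k)_n .
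\]
By \eqref{eq:basis} this is the right-hand side of \eqref{eq:key}.
\end{pf}

\begin{prop}\label{pr:fact}
There are a constant $K$ and a polynomial $\sigma(y)=\sum_{j=0}^N\sigma_jy^j$
such that
\begin{equation}\label{eq:fact}
 F(y_1,y_2)=K\,\sigma(y_1)\,\sigma(y_2),\qquad
 \sigma(\tau^3q^k)=\frac{(q)_k}{(\tau^3)_k}\,\gamma_k\quad(k\ge0).
\end{equation}
\end{prop}

\begin{pf}
The polynomial $\pi(y)=P_\la(\ell y,\tau,1)$ has degree at most $N$.
Propositions~\ref{pr:eig} and \ref{pr:key} give
\begin{equation}\label{eq:lines}
 F(y,\tau^3q^k)=\frac{(q)_k}{(\tau^3)_k}\,\gamma_k\,\pi(y),\qquad k\ge0 .
\end{equation}
In particular $F(y,\tau^3)=\pi(y)$. Put $K=\pi(\tau^3)$. Setting $y=\tau^3$ in
\eqref{eq:lines} and using the symmetry of $F$, we get
$\pi(\tau^3q^k)=K(q)_k\gamma_k/(\tau^3)_k$. If $K$ were zero, then $\pi$ would
have infinitely many roots, and \eqref{eq:lines} would give $F=0$, contrary to
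\eqref{eq:top}. So we may put $\sigma=\pi/K$. By \eqref{eq:lines}, the
polynomials $F(y_1,y_2)$ and $K\sigma(y_1)\sigma(y_2)$ agree for infinitely many
values of $y_2$. Hence they coincide.
\end{pf}

\section{Separated polynomials}

It remains to compute $\sigma$ and $K$. Both are read off from the following
identity.

\begin{prop}\label{pr:id}
As polynomials in $u$,
\begin{equation}\label{eq:id}
 \sum_{j=0}^N\sigma_j\,\tau^{3j}\,(u)_j\,(\tau^3q^ju)_{N-j}
 =(\tau u)_r\,(\tau^2q^ru)_{N-r}.
\end{equation}
\end{prop}

\begin{pf}
Multiply the second formula in \eqref{eq:fact} by $u^k(\tau^3)_k/(q)_k$ and sum
over $k$. Using \eqref{eq:qbin} on the left and \eqref{eq:gamma} on the right, we
obtain
\[
 \sum_{j=0}^N\sigma_j\,\tau^{3j}\,\frac{(\tau^3q^ju)_\infty}{(q^ju)_\infty}
 =\frac{(\tau u,\ \tau^2q^ru,\ \tau^3q^Nu)_\infty}{(u,\ \tau q^ru,\ \tau^2q^Nu)_\infty}.
\]
Now multiply by $(u)_\infty/(\tau^3q^Nu)_\infty$.
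\end{pf}

At $u=1$ only the term $j=0$ of \eqref{eq:id} survives, and at $u=\ell^3q^{1-N}$
only the term $j=N$. In the second case we reverse the three products by
\eqref{eq:rev}; the signs and the powers of $q$ cancel. The results are
\begin{equation}\label{eq:ends}
 \sigma_0=\frac{(\tau)_r\,(\tau^2q^r)_{N-r}}{(\tau^3)_N}
 =\frac{(\tau^2)_N\,(\tau)_r}{(\tau^3)_N\,(\tau^2)_r},\qquad
 \sigma_N=\ell^{N+r}\,\frac{(\tau^2)_N\,(\tau)_{N-r}}{(\tau^3)_N\,(\tau^2)_{N-r}}.
\end{equation}

\begin{prop}\label{pr:S}
The polynomial $\sigma(y)/\sigma_0$ equals the function $S_\la(y)$ defined by
\eqref{eq:S}, and its coefficients are given by \eqref{eq:chi}.
\end{prop}

\begin{pf}
Put $u=q^{-m}$, $m\ge0$, in \eqref{eq:id} and divide by $(\tau^3q^{-m})_N$.
Applying \eqref{eq:shift} to each of the three products on the right, we get
\[
 \sum_{j=0}^{\min(m,N)}\sigma_j\,\tau^{3j}\frac{(q^{-m})_j}{(\tau^3q^{-m})_j}
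 =\sigma_0\,\frac{(\ell q)_m}{(\ell q^{1-r})_m}\,
 \frac{(\ell^2q^{1-r})_m}{(\ell^2q^{1-N})_m}\,\frac{(\ell^3q^{1-N})_m}{(\ell^3q)_m}.
\]
Multiply by $(\ell^3q)_m/(q)_m$ and use \eqref{eq:down} on the left. In the
notation \eqref{eq:fm} this gives
\[
 \sum_{j=0}^{\min(m,N)}\sigma_j\,\frac{(\ell^3q)_{m-j}}{(q)_{m-j}}=\sigma_0\,f_m .
\]
By \eqref{eq:qbin}, the left-hand side is the coefficient of $y^m$ in
$\sigma(y)\,(\ell^3qy)_\infty/(y)_\infty$. Since
$(y)_\infty/(\ell^3qy)_\infty=(y)_{1-3g}$, we conclude that
\[
 \sigma(y)=\sigma_0\,(y)_{1-3g}\sum_{m\ge0}f_my^m=\sigma_0\,S_\la(y).
\]
In particular, $S_\la$ is a polynomial of degree $N$. Expanding $(y)_{1-3g}$ by
\eqref{eq:qbin}, we find its coefficients:
\begin{equation}\label{eq:conv}
 \chi_{\la,k}=\sum_{m=0}^kf_m\,(q\ell^3)^{k-m}\,
 \frac{(q^{-1}\ell^{-3})_{k-m}}{(q)_{k-m}} .
\end{equation}
Formula \eqref{eq:down} with $a=q^{-1}\ell^{-3}$ turns this sum, term by term,
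into \eqref{eq:chi}.
\end{pf}

\begin{prop}\label{pr:c}
$F(y_1,y_2)=c_\la S_\la(y_1)S_\la(y_2)$, with $c_\la$ given by \eqref{eq:c}.
\end{prop}

\begin{pf}
By Propositions~\ref{pr:fact} and \ref{pr:S} the formula holds with the constant
$K\sigma_0^2$. Comparing \eqref{eq:fact} with \eqref{eq:top} gives
$K\sigma_0\sigma_N=\ell^N(\tau^2)_N/(\tau^3)_N$. Hence, by \eqref{eq:ends},
\[
 K\sigma_0^2=\ell^N\,\frac{(\tau^2)_N}{(\tau^3)_N}\,\frac{\sigma_0}{\sigma_N}
 =\ell^{-r}\,\frac{(\tau^2)_N\,(\tau^2)_{N-r}\,(\tau)_r}
                  {(\tau^3)_N\,(\tau)_{N-r}\,(\tau^2)_r},
\]
which is \eqref{eq:c} for $\la=(0,r,N)$.
\end{pf}

In view of the reductions made in Section~3, Theorem~\ref{th:main} is proved for
all $\la$ and all $g>0$.

\section{Discussion}

In this proof the polynomial $S_\la$ does not have to be guessed. It appears as
the restriction $P_\la(\ell y,\tau,1)$, up to a constant factor. So its
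polynomiality is evident and no uniqueness theorem is needed to identify it. The
symmetry of $MP_\la$ in $y_1,y_2$ shows that the values of the same restriction
at $y=\tau^3q^k$ give the eigenvalues of $Q_k$. This is a special case of
Macdonald's evaluation symmetry, obtained here as a by-product. Neither that
symmetry, nor the Pieri rule, nor the evaluation formula, nor orthogonality has
been assumed.

The parameters $g$ and $2g$ in the kernel \eqref{eq:kernel} also receive an
explanation. At the point $(\ell y,\tau,1)$ the particles $t_2$ and $t_3$ are
bound together by the relation $t_2=\tau t_3$. The operator $Q_k$ then moves two
particles only, with the couplings $\tau$ and $\tau^2$, and these are the
arguments of the weight $w_{ij}(\tau,\tau^2;s)$.

Propositions~\ref{pr:comm} and \ref{pr:eig} hold, with the same proofs, for any
number of particles. The number three matters in Proposition~\ref{pr:key}, where
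the restricted sum is compared with the Askey--Wilson integral. We make no claim
about an integral kernel for more particles.

\appendix
\section{Formulas from $q$-analysis}

Our reference is \cite{GR}. We write $(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$ for
$0\le n\le\infty$, $\ (a)_\alpha=(a)_\infty/(aq^\alpha)_\infty$ for arbitrary
$\alpha$, and $(a_1,\ldots,a_p)_n=(a_1)_n\cdots(a_p)_n$. Further,
\begin{equation}\label{eq:notation}
 B_q(\alpha,\beta)=(1-q)\frac{(q,q^{\alpha+\beta})_\infty}{(q^\alpha,q^\beta)_\infty},
 \qquad
 \Lq(v;x,y)=\Bigl(vxy,\frac{vx}y,\frac{vy}x,\frac v{xy}\Bigr)_\infty ,
\end{equation}
\[
 \hyp{p+1}{p}{a_1,\ldots,a_{p+1}}{b_1,\ldots,b_p}{y}
 =\sum_{m\ge0}\frac{(a_1,\ldots,a_{p+1})_m}{(q,b_1,\ldots,b_p)_m}\,y^m .
\]
Reversing the order of the factors in a finite product gives
\begin{align}
 (q^{1-n}/a)_n&=(-a)^{-n}\,q^{-n(n-1)/2}\,(a)_n ,\label{eq:rev}\\
 \frac{(aq^{-m})_n}{(a)_n}&=q^{-mn}\,\frac{(q/a)_m}{(q^{1-n}/a)_m},\label{eq:shift}\\
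 \frac{(a)_{n-m}}{(q)_{n-m}}&=\frac{(a)_n}{(q)_n}\,
 \frac{(q^{-n})_m}{(q^{1-n}/a)_m}\,\Bigl(\frac qa\Bigr)^m,\qquad 0\le m\le n.
 \label{eq:down}
\end{align}

Two classical results are quoted without proof. The first is the $q$-binomial
theorem \cite[Section~1.3]{GR}:
\begin{equation}\label{eq:qbin}
 \sum_{k\ge0}\frac{(a)_k}{(q)_k}\,u^k=\frac{(au)_\infty}{(u)_\infty},\qquad |u|<1 .
\end{equation}
The second is the Askey--Wilson integral \cite[Chapter~6]{GR}:
\begin{equation}\label{eq:AW}
 I(a,b,c,d):=\frac1{2\pi i}\int_\Gamma\frac{dt}{t}\,
 \frac{(t^2,t^{-2})_\infty}{\prod_{e=a,b,c,d}(et,et^{-1})_\infty}
 =\frac{2\,(abcd)_\infty}{(q,ab,ac,ad,bc,bd,cd)_\infty}.
\end{equation}
The cycle $\Gamma$ winds once around $0$ and around each of the points $eq^k$
($e=a,b,c,d$; $k\ge0$), and does not wind around their reciprocals. The two sets
of points are assumed to be disjoint. If $|a|,|b|,|c|,|d|<1$, one can take the
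unit circle.

Finally, put
\begin{equation}\label{eq:w}
 w_{ij}(a,b;s)=\frac{q^is-q^j}{s-1}\;\frac{(a,bs)_i}{(q,qs)_i}\;
 \frac{(b,a/s)_j}{(q,q/s)_j},\qquad i,j\ge0,
\end{equation}
and $w_{ij}=0$ if an index is negative. The next lemma is Rogers' terminating
${}_6\phi_5$ sum \cite[(II.21)]{GR}, in the symmetric form used by Milne
\cite{Milne}. We include the inductive proof, which also goes back to Milne.

\begin{lemma}\label{le:sum}
For $k\ge0$ and generic $s$,
$\ \displaystyle\sum_{i+j=k}w_{ij}(a,b;s)=\frac{(ab)_k}{(q)_k}$.
\end{lemma}

\begin{pf}
The case $k=0$ is clear. Put
\[
 \alpha=\frac{(1-a)(1-bs)}{1-s},\qquad \beta=\frac{(1-b)(s-a)}{s-1},
 \qquad\text{so that}\quad \alpha+\beta=1-ab .
\]
Directly from \eqref{eq:w},
\begin{align*}
 \alpha\,w_{i-1,j}(qa,b;qs)&=\frac{(1-q^i)(s-q^j)}{s-1}\;w_{ij}(a,b;s),\\
 \beta\,w_{i,j-1}(a,qb;s/q)&=\frac{(1-q^j)(1-q^is)}{1-s}\;w_{ij}(a,b;s).
\end{align*}
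The two fractions on the right add up to $1-q^{i+j}$. Summing over $i+j=k$ and
using the induction hypothesis, we obtain
\[
 (1-q^k)\sum_{i+j=k}w_{ij}(a,b;s)=(\alpha+\beta)\,\frac{(qab)_{k-1}}{(q)_{k-1}}
 =\frac{(ab)_k}{(q)_{k-1}} .
\]
\end{pf}

\begin{thebibliography}{99}

\bibitem{Skl} E.~K.~Sklyanin, Separation of variables. New trends,
{\it Progr. Theoret. Phys. Suppl.} {\bf 118} (1995), 35--60.

\bibitem{Ruijs} S.~N.~M.~Ruijsenaars, Complete integrability of relativistic
Calogero--Moser systems and elliptic function identities,
{\it Comm. Math. Phys.} {\bf 110} (1987), 191--213.

\bibitem{Macd} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{KS} V.~B.~Kuznetsov and E.~K.~Sklyanin, Separation of variables for
$A_2$ Ruijsenaars model and new integral representation for $A_2$ Macdonald
polynomials, {\it J. Phys. A} {\bf 29} (1996), 2779--2804; arXiv:q-alg/9602023.

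\bibitem{Man} V.~V.~Mangazeev, $A_2$ Macdonald polynomials: a separation of
variables, arXiv:q-alg/9512003.

\bibitem{KS-A1} V.~B.~Kuznetsov and E.~K.~Sklyanin, Separation of variables and
integral relations for special functions, arXiv:q-alg/9705006.

\bibitem{NS} M.~Noumi and A.~Sano, An infinite family of higher-order difference
operators that commute with Ruijsenaars operators of type $A$, arXiv:2012.03135.

\bibitem{BDKK} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin, Baxter
operators in Ruijsenaars hyperbolic system IV. Coupling constant reflection
symmetry, arXiv:2308.07619.

\bibitem{RR} E.~Rains and H.~Rosengren, $Q$-operators for the Ruijsenaars model,
arXiv:2503.18057.

\bibitem{KMS} V.~B.~Kuznetsov, V.~V.~Mangazeev and E.~K.~Sklyanin, $Q$-operator
and factorised separation chain for Jack polynomials, {\it Indag. Math.}
{\bf 14} (2003), 451--482; arXiv:math/0306242.

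\bibitem{Cu1} C.~Cuenca, Asymptotic formulas for Macdonald polynomials and the
boundary of the $(q,t)$-Gelfand--Tsetlin graph, {\it SIGMA} {\bf 14} (2018), 001;
arXiv:1704.02429.

\bibitem{Cu2} C.~Cuenca, Pieri integral formula and asymptotics of Jack unitary
characters, arXiv:1704.02430.

\bibitem{LS} G.~Letzter and J.~V.~Stokman, Macdonald difference operators and
Harish-Chandra series, arXiv:math/0701218.

\bibitem{GR} G.~Gasper and M.~Rahman, {\it Basic Hypergeometric Series}, 2nd ed.,
Cambridge University Press, 2004.

\bibitem{Milne} S.~C.~Milne, An elementary proof of the Macdonald identities for
$A_l^{(1)}$, {\it Adv. Math.} {\bf 57} (1985), 34--70.

\end{thebibliography}

\end{document}
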